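# Limits of Preprocessing for Topological Obstructions: Hitting Subdivisions by Edge Deletion Has No Polynomial Kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $\mathcal F$-Subdivision Edge Deletion the input is a graph $G$ and an integer $k$. The question is whether $k$ edge deletions can destroy all subdivisions of the graphs in a fixed finite family $\mathcal F$. This framework contains edge deletion to every minor-closed class. Polynomial kernels are known for many problems of hitting fixed minors or immersions, so one might expect them for all topological obstructions.

We show that this expectation fails for almost every pattern. For every graph $H$ of minimum degree at least four, hitting the subdivisions of $H$ with $k$ edges has no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. The smallest example is the Kuratowski graph $K_5$. The lower bound extends to approximate kernels of some fixed ratio above one, and to weighted vertex deletion parameterized by the total weight. In contrast, if $\mathcal F$ contains a planar graph of maximum degree at most three, then every instance can be compressed to $\mathcal O(k\log k)$ bits. Under the same assumption, hitting subdivisions of $K_t$ by edges therefore has a polynomial kernel exactly when $t\le 4$.

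## 1 Introduction

**Background and Motivation.** A kernelization shrinks an instance with parameter $k$, in polynomial time, to an equivalent instance whose size depends only on $k$. A central program in this area asks whether polynomial size is always achievable when the task is to hit a fixed set of topological obstructions with $k$ deletions.

Much of the evidence is positive. Fomin, Lokshtanov, Misra, and Saurabh [11] obtained polynomial kernels for hitting the minors in $\mathcal F$ by vertex deletion whenever $\mathcal F$ contains a planar graph. Donkers, Jansen, and Włodarczyk [10] gave an explicit quartic kernel for deletion to outerplanar graphs, and proposed it as a step towards richer classes such as planar graphs. Vertex planarization has a constant-factor approximate kernel [20]. The question for arbitrary families of minors is still listed as open in recent work [15].

For edge deletion, Giannopoulou et al. [17] gave linear kernels for hitting connected immersions when one of them is planar and subcubic. The cut problems that arise within such deletion problems also have polynomial kernels. Kratsch and Wahlström [23] proved this for Multiway Cut with a fixed number of terminals, using randomization. Sheng and Xiao [27] recently handled Edge Multiway Cut with any number of terminals.

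Subdivisions, also called topological minors, give a common language for these obstructions, since excluding a fixed minor or immersion amounts to excluding finitely many subdivisions. Hitting them by vertex deletion is fixed-parameter tractable [12]. We study the edge version.

> **$\mathcal F$-Subdivision Edge Deletion.** Given a graph $G$ and a parameter $k$, is there a set $S$ of at most $k$ edges such that $G\setminus S$ contains no subdivision of a graph in $\mathcal F$?

This problem is also fixed-parameter tractable. If $\mathcal F$ has a member on $h$ vertices, then a yes-instance contains no subdivision of $K_{h+k}$. One can test this [18] and then apply model checking for disjoint-paths logic [26] to the graph with every edge subdivided. Kernels of some size therefore exist.

Superpolynomial kernel lower bounds are known for edge deletion with forbidden *induced* subgraphs [22], where one deletion can create a new obstruction. Deleting an edge never creates a subdivision. We know of no previous superpolynomial lower bound for hitting a fixed finite family of minors, immersions, or subdivisions in undirected graphs, parameterized by the number of deletions.

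**Results.** Our main theorem gives such a lower bound for every pattern of minimum degree at least four.

**Theorem 1.1.** *Let $H$ be a graph of minimum degree at least four. Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, the problem $\{H\}$-Subdivision Edge Deletion has no polynomial compression, and hence no polynomial kernel.*

*This remains true if the input has no subdivision of $K_{|V(H)|+1}$ and the parameter is $k$ plus the width of a given path decomposition. It also remains true if $\{H\}$ is replaced by a finite family $\mathcal F\ni H$ in which no graph has fewer vertices or smaller minimum degree than $H$.*

The hypothesis holds for almost all graphs. Examples are $K_5$, $K_{4,4}$, and the octahedron, which is planar. Allowing a small loss in solution quality does not help.

**Theorem 1.2.** *There is an absolute constant $\alpha>1$ such that, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, for no graph $H$ of minimum degree at least four does $\{H\}$-Subdivision Edge Deletion have an $\alpha$-approximate polynomial kernel.*

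The lower bound also reaches vertex deletion once vertices have weights.

**Corollary 1.3.** *Let $H$ have minimum degree at least four. Consider the problem of hitting all subdivisions of $H$ by a vertex set of total weight at most $k$, where each vertex has weight $1$ or $k+1$. Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, it has no polynomial compression with respect to $k$.*

We complement these results with an upper bound obtained from established protrusion methods. Its exponent does not depend on $\mathcal F$, whereas for vertex deletion the exponent must grow with the family [16].

**Theorem 1.4.** *If the finite family $\mathcal F$ contains a planar graph of maximum degree at most three, then $\mathcal F$-Subdivision Edge Deletion has a compression of $\mathcal O(k\log k)$ bits into a language in $\mathsf{NP}$.*

Together, the bounds classify two natural sets of patterns.

**Corollary 1.5.** *Assume $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$.*

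1. *$\{K_t\}$-Subdivision Edge Deletion has a polynomial kernel if and only if $t\le4$.*
2. *For a planar $d$-regular graph $H$, $\{H\}$-Subdivision Edge Deletion has a polynomial compression if and only if $d\le3$.*

Our lower bounds do not apply to minor-closed classes or to vertex deletion with unit weights. In particular, they do not decide whether vertex planarization has a polynomial kernel.

**Techniques.** We encode the disjunction of many instances of the NP-hard three-way cut problem in one instance with a small budget. Cygan et al. [8] composed the same problem to obtain their lower bound for Multicut. In Multicut, the list of terminal pairs is part of the input and can direct a solution to a single instance. Here a fixed graph $H$ has to do that work.

We remove a minimum-degree vertex $z$ from $H$ and replace it by a long chain with two rails. Each end of the chain is attached to two former neighbors of $z$. A vertex of the chain can take the role of $z$ if it has two paths to each end. The input instances lie in series along the lower rail.

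A series arrangement usually gives no hardness, because breaking a chain is a minimum cut problem. Our construction makes breaking the lower rail insufficient. Above each instance sits a triangle, one corner of which is the third terminal of that instance. If this terminal remains connected to either side of the break, then another corner still has two paths to each end. A solution must therefore separate all three terminals.

What remains at the break resembles a path with doubled edges, known as a Robertson chain. Such a chain can be shortened by taking minors, but not by suppressing vertices of degree two. The construction relies on this difference.

The main danger is that a subdivision of $H$ appears in an unintended place, since the chain has many vertices of high degree. We first make all nonterminal vertices of the input instances subcubic. We then count the paths that leave the branch vertices nearest to the break. The count shows that the chain contains no branch vertex at all, and outside the chain there is one vertex too few.

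**Organization.** Section 2 fixes notation and states the results we cite. Section 3 presents the construction and its analysis. Section 4 proves the upper bound, and Section 5 derives the remaining statements.

## 2 Preliminaries

**Kernelization and lower bounds.** A *polynomial compression* of a parameterized problem maps $(I,k)$ in polynomial time to an equivalent instance of some fixed language, of length $k^{\mathcal O(1)}$. It is a *polynomial kernel* if that language is the problem itself.

An *$\alpha$-approximate polynomial kernel* [24] also outputs an instance of size $k^{\mathcal O(1)}$. It comes with a polynomial-time algorithm that lifts every $\beta$-approximate solution of the output to an $\alpha\beta$-approximate solution of the input. As usual, a deletion set $S$ has value $\min\{|S|,k+1\}$.

An equivalence relation on strings is *polynomial* if it is decidable in polynomial time and the strings of length at most $s$ fall into $s^{\mathcal O(1)}$ classes. We use the following criteria, which build on the work of Fortnow and Santhanam [14].

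**Proposition 2.1.** *Suppose a polynomial-time algorithm takes formulas $\varphi_1,\dots,\varphi_t$ from one class of a polynomial equivalence relation, and outputs an instance whose parameter is polynomial in $\max_i|\varphi_i|$. Assume $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$.*

1. *(Cross-composition [6].) If the output is a yes-instance exactly when some $\varphi_i$ is satisfiable, then the target problem has no polynomial compression.*
2. *(Gap cross-composition [24].) Suppose the target is a deletion problem whose solutions can be checked in polynomial time, and the algorithm also outputs a number $r$. If the optimum is at most $r$ when some $\varphi_i$ is satisfiable, and exceeds $\alpha r$ otherwise, then there is no $\alpha$-approximate polynomial kernel.*

**Graph theory.** Graphs are finite, simple, and undirected, and $[n]=\{1,\dots,n\}$. We write $G-X$ for the deletion of a vertex set and $G\setminus S$ for the deletion of an edge set. To add a *bundle of size $q$* between two vertices means to join them by $q$ paths of length two, each with a new middle vertex.

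**Subdivisions.** A subdivision of $H$ consists of distinct *branch vertices*, one for each vertex of $H$, and of paths called *links*, one for each edge of $H$. A link joins the two corresponding branch vertices. Its interior contains no branch vertex and meets no other link. Since $H$ is simple, we have the following.

**Observation 2.2.** *Two links starting at a branch vertex $w$ have only $w$ in common. Every edge, and every vertex other than a branch vertex, lies on at most one link.*

A graph is *$\mathcal F$-free* if it contains no subdivision of a member of $\mathcal F$ as a subgraph. Let $\mathsf{ed}_{\mathcal F}(G)$ be the minimum size of an edge set $S$ for which $G\setminus S$ is $\mathcal F$-free.

**Three-way cuts.** A *network* is a graph $Q$ with three distinct terminals. A *three-way cut* is an edge set whose removal puts the terminals into three different components. Let $\mathsf{tc}(Q)$ be its minimum size. Equivalently, $\mathsf{tc}(Q)$ is the minimum number of bichromatic edges in a coloring of $V(Q)$ with three colors that gives the terminals distinct colors.

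Dahlhaus et al. [9] proved that computing $\mathsf{tc}$ is NP-hard and MAX SNP-hard. Together with the PCP theorem [2], their reduction gives the following.

**Proposition 2.3.** *There are a constant $\gamma\in(0,1)$ and a polynomial-time algorithm that maps a formula $\varphi$ to a network $Q$ and an integer $1\le\ell\le|E(Q)|$ with the following property. If $\varphi$ is satisfiable, then $\mathsf{tc}(Q)\le\ell$. Otherwise, $\mathsf{tc}(Q)>(1+\gamma)\ell$.*

Only Theorem 1.2 needs the gap.

**Treewidth and boundaried graphs.** The following facts are used only in Section 4.

Treewidth does not increase under taking minors. An $n$-vertex graph of treewidth at most $\eta$ is $\eta$-degenerate. It therefore has at most $\eta n$ edges and at most $2^\eta n+1$ cliques, counting the empty one. For fixed $\eta$, a tree decomposition of width at most $\eta$ can be found in linear time if one exists [4]. A smallest vertex set whose deletion leaves treewidth at most $\eta$ can be approximated within a constant factor in polynomial time [19].

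Closing a set of nodes of a rooted tree under least common ancestors at most doubles its size. Each component left by deleting the closure has at most two neighbors in it [13].

A *$b$-boundaried graph* has an ordered list of $b$ pairwise nonadjacent boundary vertices, along which it can be glued to another graph. Being $\mathcal F$-free is expressible in monadic second-order logic with edge quantification. The theorems of Courcelle [7] and of Arnborg, Lagergren, and Seese [1] therefore give the following.

**Proposition 2.4.** *For fixed $\mathcal F$ and $b$, the $b$-boundaried graphs can be partitioned into finitely many types with two properties.*

1. *Replacing a glued boundaried graph by one of the same type does not change whether the whole graph is $\mathcal F$-free.*
2. *Given a $b$-boundaried graph $A$ of bounded treewidth and a type $\tau$, one can compute in polynomial time the minimum size of an edge set $D$ such that $A\setminus D$ has type $\tau$, or report that there is none.*

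## 3 Arranging cut instances along a chain

Throughout this section, $H$ is a graph with $h$ vertices and minimum degree $\delta\ge4$. The family $\mathcal F$ contains $H$, and each of its members has at least $h$ vertices and minimum degree at least $\delta$.

### 3.1 Reducing the degrees

Call a network *tame* if all its nonterminal vertices have degree at most three. Such vertices cannot be branch vertices for any member of $\mathcal F$.

**Lemma 3.1.** *Given a network $Q$, one can compute in polynomial time a tame network $Q'$ with $\mathsf{tc}(Q')=\mathsf{tc}(Q)$.*

*Proof.* Let $w$ be a nonterminal with neighbors $w_1,\dots,w_d$, where $d\ge4$. Replace $w$ by a gadget with vertices $r_{i,j}$ for $i,j\in[d]$ and the following edges:

- for each $i$, the path $r_{i,1}r_{i,2}\cdots r_{i,d}$, called *row $i$*;
- for each $i<j$, the edge $r_{i,j}r_{j,i}$;
- for each $i$, the external edge $r_{i,i}w_i$.

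The new vertices have degree at most three, and all other degrees are unchanged. Giving the whole gadget the color of $w$ shows that the optimum does not increase.

Conversely, take a coloring of the new network. Let $p$ be the number of monochromatic rows. Choose a color that occurs most often among these rows, and let $a$ be the number of monochromatic rows of that color. If $p=0$, choose any color and put $a=0$.

Each of the $d-p$ rows that are not monochromatic contains a bichromatic edge. If $p>0$, fix a monochromatic row of the chosen color. Each of the $p-a$ monochromatic rows of another color is joined to it by a bichromatic edge. Hence the gadget has at least $d-a$ bichromatic internal edges.

Recolor the whole gadget with the chosen color. All its internal edges become monochromatic, and at most $d-a$ external edges are affected. The cost does not increase, and the result corresponds to a coloring of the original network of the same cost.

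Apply this replacement to each nonterminal of degree at least four. In total this creates at most $\sum_w\deg(w)^2\le4|E(Q)|^2$ vertices. ∎

### 3.2 The composed graph

Let $Q_1,\dots,Q_t$ be vertex-disjoint tame networks, where $Q_i$ has terminals $x_i,y_i,m_i$. Let $\ell\ge1$ be an integer and put $n=t+1$.

**Boxes.** For $i\in[t]$, the *box* $B_i$ is obtained from $Q_i$ by adding a bundle of size $2\ell$ between $x_i$ and $y_i$. The last box $B_n$ has new terminals $x_n,y_n,m_n$. It consists of two bundles of size $4\ell$, one between $x_n$ and $y_n$ and one between $m_n$ and $y_n$. All boxes are tame, and

$$\mathsf{tc}(B_i)=2\ell+\mathsf{tc}(Q_i)\quad\text{for } i\in[t],\qquad \mathsf{tc}(B_n)=8\ell. \tag{1}$$

**Backbone.** Choose a vertex $z$ of degree $\delta$ in $H$. Name four distinct neighbors of $z$ as $v_0,d_0,u_{n+1},c_{n+1}$. Let $P$ be the set of its other $\delta-4$ neighbors.

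The *backbone* $R$ consists of $H-z$ and $n$ *blocks*. Block $i$ has the seven vertices $u_i,v_i,c_i,d_i,x_i,y_i,m_i$. Besides the edges of $H-z$, the backbone has the edges

- $u_iv_i,\ u_im_i,\ v_im_i,\ u_ic_i,\ v_id_i,\ c_ix_i,\ d_iy_i$ for $i\in[n]$;
- $v_{i-1}u_i$ and $d_{i-1}c_i$ for $i\in[n+1]$;
- $u_ip$ and $v_ip$ for $i\in[n]$ and $p\in P$.

**Definition 3.2.** The *composed graph* $G$ is obtained from $R$ by replacing every edge with a bundle of size $4\ell$, and then attaching each box $B_i$ at its terminals $x_i,y_i,m_i$.

```
  ... ==== u =============== v ==== ...
           ‖ \\           // ‖
           ‖   ==== m ====   ‖
           ‖      /   \      ‖
           ‖     / box \     ‖
  ... ==== c == x-------y == d ==== ...
```

*Figure 1. One block and its box. Double lines are bundles of size $4\ell$. The bundles from $u$ and $v$ to $P$ are omitted.*

The chain of blocks has a mirror symmetry, which reverses their order and exchanges $u$ with $v$, $c$ with $d$, and $x$ with $y$.

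### 3.3 Finding a subdivision

We first show that every small solution must solve one of the cut instances.

**Lemma 3.3.** *Let $S\subseteq E(G)$ with $|S|<4\ell$. If $S$ contains no three-way cut of any box, then $G\setminus S$ contains a subdivision of $H$.*

*Proof.* Every bundle of size $4\ell$ retains a path. We may therefore treat all edges of $R$ as present.

Call $B_i$ *broken* if $x_i$ and $y_i$ are disconnected in $B_i\setminus S$. A broken box contains at least $2\ell$ edges of $S$. Since the boxes are edge-disjoint, at most one is broken. Let $j$ be its index, or let $j=n$ if none is broken.

In $B_j\setminus S$, the terminal $m_j$ is connected to $x_j$ or to $y_j$. If $B_j$ is broken, this holds because $S$ contains no three-way cut of it. Otherwise $j=n$, and the bundle between $m_n$ and $y_n$ retains a path. By symmetry, assume that $B_j\setminus S$ contains an $(m_j,y_j)$-path.

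For every $i\ne j$, there are two disjoint paths across block $i$ and its box. The *upper* path is $u_iv_i$. The *lower* path starts with $c_ix_i$, follows an $(x_i,y_i)$-path in $B_i\setminus S$, and ends with $y_id_i$. The lower path may visit $m_i$, which the upper path does not use.

We now build four paths starting at $u_j$:

1. along the upper paths of the blocks $i<j$, to $v_0$;
2. through $c_j$ and along the lower paths of the blocks $i<j$, to $d_0$;
3. through $v_j$ and along the upper paths of the blocks $i>j$, to $u_{n+1}$;
4. through $m_j$, the $(m_j,y_j)$-path, and $d_j$, and along the lower paths of the blocks $i>j$, to $c_{n+1}$.

Add the edges $u_jp$ for $p\in P$. This gives a path from $u_j$ to each neighbor of $z$. The paths share only $u_j$, and their interiors avoid $H-z$. Together with $H-z$ they form a subdivision of $H$ in which $u_j$ represents $z$. ∎

### 3.4 Excluding all subdivisions

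For the converse, we pass to a graph that has neither bundles nor boxes. For $J\subseteq[n]$, let $R_J$ be the backbone $R$ together with a triangle on $\{x_i,y_i,m_i\}$ for each $i\notin J$.

**Lemma 3.4.** *Suppose $S\subseteq E(G)$ contains a three-way cut of $B_j$ for every $j\in J$. Let $H'$ have minimum degree at least four. If $G\setminus S$ contains a subdivision of $H'$, then so does $R_J$.*

*Proof.* Every vertex of $G$ outside $V(R)$ has degree at most three, so all branch vertices lie in $V(R)$. Split each link at its vertices in $V(R)$. Each resulting subpath lies in a box or in a bundle that replaced a backbone edge. It cannot lie in a box $B_j$ with $j\in J$, because it would connect two terminals of that box. Hence its ends are adjacent in $R_J$.

Replace each subpath by the corresponding edge. The links remain paths with the same ends and with disjoint interiors. No edge is used twice, since two links have at most one common vertex. The result is a subdivision of $H'$ in $R_J$. ∎

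The next lemma is the core of the proof. One missing triangle keeps branch vertices out of every block.

**Lemma 3.5.** *Let $j\in[n]$ and let $H'$ have minimum degree at least $\delta$. In every subdivision of $H'$ in $R_{\{j\}}$, all branch vertices belong to $H-z$.*

*Proof.* Fix such a subdivision. Call a link *free* if none of its vertices, including its ends, belongs to $P$. A branch vertex in a block has at least $\delta$ links. By Observation 2.2, at most $|P|=\delta-4$ of them meet $P$. Thus:

$$\text{every branch vertex in a block has at least four free links.}\tag{2}$$

For $i\in[n]$, the vertices $c_i,d_i,x_i,y_i$ have degree at most three in $R_{\{j\}}$. So the only possible branch vertices in block $i$ are $u_i,v_i,m_i$.

**Claim.** *Block $j$ contains no branch vertex.*

The only neighbors of $m_j$ are $u_j$ and $v_j$, so $m_j$ is not a branch vertex. Suppose that $u_j$ is one. It has exactly four neighbors outside $P$, namely $v_{j-1},c_j,v_j,m_j$. By (2), each of the four corresponding edges starts a link. The link that starts with $u_jm_j$ cannot end at $m_j$, so it continues to $v_j$. Two links starting at $u_j$ then contain $v_j$, contrary to Observation 2.2. The argument for $v_j$ is symmetric. This proves the claim.

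Now suppose that some block with index below $j$ contains a branch vertex. Let $i<j$ be the largest such index, and let $r\in\{1,2,3\}$ be the number of branch vertices in block $i$. Since $H'$ is simple, each of them has at most $r-1$ links that end in block $i$. By (2), the number of free links with exactly one end in block $i$ is at least

$$r\bigl(4-(r-1)\bigr)=r(5-r)\ge4 .$$

Let $U$ consist of the blocks $i,\dots,j-1$ together with the vertices $u_j,m_j,c_j,x_j$. By the claim and the choice of $i$, all branch vertices in $U$ lie in block $i$. Each link just counted therefore has its other end outside $U$. It must use an edge of $R_{\{j\}}-P$ with exactly one end in $U$. There are four such edges:

$$v_{i-1}u_i,\qquad d_{i-1}c_i,\qquad u_jv_j,\qquad m_jv_j .$$

Each of the first two lies on at most one link. The last two both contain $v_j$, which is not a branch vertex and so lies on at most one link. Hence at most three free links leave $U$, a contradiction.

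By the mirror symmetry, no block with index above $j$ contains a branch vertex either. ∎

### 3.5 Properties of the composed graph

**Lemma 3.6.** *The composed graph $G$ has the following properties.*

1. $\min\{\mathsf{ed}_{\mathcal F}(G),\,4\ell\}=\min\{2\ell+\min_{i\in[t]}\mathsf{tc}(Q_i),\ 4\ell\}$.
2. *It contains no subdivision of $K_{h+1}$.*
3. *A path decomposition of $G$ of width $\mathcal O(h+\max_i|V(Q_i)|)$ can be computed in polynomial time.*

*Proof.* For the first property, let $S$ be a three-way cut of a box $B_j$. Suppose that $G\setminus S$ contains a subdivision of some $H'\in\mathcal F$. By Lemma 3.4, so does $R_{\{j\}}$. Lemma 3.5 then gives $|V(H')|\le h-1$, contrary to the assumption on $\mathcal F$. Therefore $\mathsf{ed}_{\mathcal F}(G)\le\min_{j\in[n]}\mathsf{tc}(B_j)$. Conversely, by Lemma 3.3, every solution of size less than $4\ell$ contains a three-way cut of some box. The equality now follows from (1).

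For the second property, Lemma 3.4 with $S=J=\emptyset$ shows that it suffices to consider $R_\emptyset$. Every vertex in a block has degree at most $\delta\le h-1$ in $R_\emptyset$. Only the $h-1$ vertices of $H-z$ can have degree at least $h$, whereas a subdivision of $K_{h+1}$ needs $h+1$ such vertices.

For the third property, let $W_i$ consist of $V(H-z)$, the blocks $i-1$ and $i$, and $V(Q_i)$. Here block $0$ and $V(Q_n)$ are taken to be empty. The sequence $W_1,\dots,W_n$ is a path decomposition of $G$ without the middle vertices of the added bundles. The two neighbors of each such middle vertex lie in a common bag $W_i$. Insert next to $W_i$ a copy of it that also contains this middle vertex. ∎

The lemma depends on the use of subdivisions. After a three-way cut of $B_j$ is removed, $H$ is still a *minor* of the graph, with $z$ represented by a branch set containing both $u_j$ and $v_j$.

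## 4 Compressing when a planar subcubic graph is forbidden

We first split the graph into $\mathcal O(k)$ protrusions, that is, parts with bounded treewidth and bounded boundary [5]. The marking procedure and the counting of neighborhoods follow Kim et al. [21]. They assume that the input graph is sparse. We use instead that it is within $k$ edges of a graph of bounded treewidth. Hidden constants in this section depend on $\eta$ or $\mathcal F$.

**Lemma 4.1.** *Fix $\eta$. There is a polynomial-time algorithm that, given $G$ and $k\ge1$, either correctly concludes that no set $S$ of at most $k$ edges satisfies $\mathsf{tw}(G\setminus S)\le\eta$, or returns a set $L\subseteq V(G)$ such that:*

1. *$G[L]$ has $\mathcal O(k)$ vertices and edges, and $\mathsf{tw}(G-L)\le\eta$;*
2. *every component of $G-L$ has at most $3\eta+2$ neighbors;*
3. *the components of $G-L$ have only $\mathcal O(k)$ different neighborhoods.*

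*Proof.* We prove the bounds under the assumption that $S$ exists. The algorithm does not use $S$, and it rejects if one of the bounds fails.

Deleting one endpoint of each edge in $S$ leaves treewidth at most $\eta$. The approximation algorithm therefore finds a set $X$ of $\mathcal O(k)$ vertices with $\mathsf{tw}(G-X)\le\eta$. Compute a rooted tree decomposition of $G-X$ of width at most $\eta$.

**Marking.** Process the nodes bottom-up. For a node $s$, let $G_s$ be the subgraph induced by the vertices that occur in the subtree of $s$ and in no bag marked so far. If a component of $G_s$ has more than $\eta$ neighbors in $X$, record one such component and mark $s$.

After $s$ has been processed, every component of the updated graph $G_s$ has at most $\eta$ neighbors in $X$. This is immediate if $s$ was not marked. If it was marked, each remaining component lies in $G_{s'}$ for a child $s'$, and the statement follows by induction.

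The recorded sets are pairwise disjoint. Indeed, a set recorded after $s$ was marked is connected and avoids the bag of $s$. If it contained a vertex from the subtree of $s$, it would lie within the updated $G_s$, and so have at most $\eta$ neighbors in $X$.

At most $2k$ recorded sets contain an endpoint of an edge in $S$. Let $q$ be the number of the others. Contracting each of them and keeping its edges to $X$ gives a minor of $G\setminus S$ with $q+|X|$ vertices and at least $(\eta+1)q$ edges. Thus $(\eta+1)q\le\eta(q+|X|)$, so $q\le\eta|X|$. Hence $\mathcal O(k)$ nodes are marked.

**The set $L$.** Close the marked nodes under least common ancestors, and let $L$ be the union of $X$ and their bags. Then $|L|=\mathcal O(k)$, and $G[L]$ has at most $\eta|L|+k$ edges. A component of $G-L$ has at most $\eta$ neighbors in $X$, and its other neighbors lie in at most two bags. This proves the first two properties.

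**Counting neighborhoods.** Set aside the at most $2k$ components of $G-L$ that contain an endpoint of an edge in $S$. Start with the edgeless graph $A$ on $L$, and consider the remaining components $C$ in turn. If $N(C)$ contains two vertices that are nonadjacent in $A$, add one such edge to $A$.

Each added edge is realized by a path through its own component. So $A$ is a minor of $G\setminus S$, and at most $\eta|L|$ components add an edge. The neighborhood of every other component considered is a clique of $A$, and $A$ has at most $2^\eta|L|+1$ cliques. This proves the third property. ∎

Each protrusion can now be replaced by a short table of costs.

**Theorem 1.4 (restated).** *If the finite family $\mathcal F$ contains a planar graph of maximum degree at most three, then $\mathcal F$-Subdivision Edge Deletion has a compression of $\mathcal O(k\log k)$ bits into a language in $\mathsf{NP}$.*

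*Proof.* Instances with $k\le1$ can be solved in polynomial time, so assume $k\ge2$. A graph of maximum degree at most three occurs as a minor exactly when it occurs as a subdivision. By the excluded grid theorem [25], $\mathcal F$-free graphs therefore have treewidth at most some constant $\eta$. Apply Lemma 4.1, and output a fixed no-instance if it rejects.

For each set $N\subseteq L$ that is the neighborhood of a component of $G-L$, define a boundaried graph $A_N$ with boundary $N$. It consists of all components with neighborhood $N$ and their edges to $N$. Its treewidth is at most $\eta+|N|\le4\eta+2$. There are $\mathcal O(k)$ such graphs, and their edge sets together with $E(G[L])$ partition $E(G)$.

For each $N$ and each type $\tau$, use Proposition 2.4 to compute the least number $c_N(\tau)$ of edge deletions that give $A_N$ type $\tau$. Store $k+1$ if this number exceeds $k$ or does not exist. Output $k$, the graph $G[L]$, the ordered sets $N$, and the tables $c_N$. After renumbering $L$, this takes $\mathcal O(k\log k)$ bits.

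Fix one representative of each type. The target language asks for a set $D\subseteq E(G[L])$ and types $\tau_N$ such that:

- $|D|+\sum_Nc_N(\tau_N)\le k$;
- gluing the representatives of the types $\tau_N$ to $G[L]\setminus D$ gives an $\mathcal F$-free graph.

This language is in $\mathsf{NP}$, since $\mathcal F$-freeness can be tested in polynomial time [18].

A solution $S$ for $(G,k)$ determines such a choice: take $D=S\cap E(G[L])$ and let $\tau_N$ be the type of $A_N\setminus S$. Conversely, a valid choice gives a solution for $(G,k)$: take $D$ together with edge sets that attain the costs $c_N(\tau_N)$. In both directions, $\mathcal F$-freeness is preserved by applying Proposition 2.4 to one set $N$ at a time. ∎

## 5 Wrapping up

It remains to combine Lemma 3.6 with the composition criteria.

*Proof of Theorem 1.1.* Call two formulas equivalent if the reduction of Proposition 2.3 assigns them the same integer $\ell$. Treat malformed strings as a fixed unsatisfiable formula. Since $\ell$ is polynomially bounded in the length of the formula, this is a polynomial equivalence relation.

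Given equivalent formulas $\varphi_1,\dots,\varphi_t$, compute their networks and make them tame with Lemma 3.1. Build the composed graph $G$ for these networks and their common value $\ell$. This takes time polynomial in the total input length. By Lemma 3.6 and $\gamma<1$,

$$
\begin{aligned}
\text{some }\varphi_i\text{ is satisfiable}&\ \Longrightarrow\ \mathsf{ed}_{\mathcal F}(G)\le3\ell,\\
\text{no }\varphi_i\text{ is satisfiable}&\ \Longrightarrow\ \mathsf{ed}_{\mathcal F}(G)>(3+\gamma)\ell .
\end{aligned}\tag{3}
$$

Thus $(G,3\ell)$ is a yes-instance exactly when some formula is satisfiable. Both $3\ell$ and the width of the path decomposition from Lemma 3.6 are polynomial in $\max_i|\varphi_i|$, independently of $t$. Moreover, $G$ contains no subdivision of $K_{h+1}$. Section 3 applies to every family $\mathcal F$ allowed in the theorem, so Proposition 2.1(1) gives all the assertions. ∎

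*Proof of Theorem 1.2.* Use the same composition with parameter $k=4\ell$ and threshold $r=3\ell$. Since $k+1>(3+\gamma)\ell$, capping solution values at $k+1$ preserves both implications in (3). Apply Proposition 2.1(2) with $\alpha=1+\gamma/3$. This constant does not depend on $H$. ∎

*Proof of Corollary 1.3.* Given an edge deletion instance $(G,k)$, subdivide every edge once. Give the new vertices weight $1$ and the old vertices weight $k+1$. Vertex sets of weight at most $k$ then correspond to edge sets $S$ of $G$ of size at most $k$. Deleting such a vertex set leaves $G\setminus S$ with every edge subdivided.

The new vertices have degree two, so they cannot be branch vertices for $H$. The remaining graph therefore contains a subdivision of $H$ exactly when $G\setminus S$ does. The reduction preserves $k$, so a polynomial compression for the weighted problem would give one for the problem in Theorem 1.1. ∎

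*Proof of Corollary 1.5.* Theorem 1.1 covers $t\ge5$ and $d\ge4$. Theorem 1.4 covers planar $d$-regular graphs with $d\le3$.

For $t\le2$ the problem is trivial, and for $t=3$ it is solved by computing a spanning forest. For $t=4$, Theorem 1.4 gives a polynomial compression into a language in $\mathsf{NP}$. Edge deletion to graphs without a subdivision of $K_4$ is NP-hard [3]. The compressed instance can therefore be reduced back to this problem with polynomial growth in size, which gives a polynomial kernel. ∎

## 6 Conclusion

Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, hitting a fixed topological obstruction with $k$ deletions does not always admit a polynomial kernel. For edge deletion, every pattern of minimum degree at least four is a counterexample. The lower bound survives a small approximation loss and carries over to weighted vertex deletion.

The construction needs branch vertices that cannot be spread over a branch set, and vertices that cannot be deleted cheaply. The first requirement fails for minors, and the second fails for vertex deletion with unit weights. Does hitting subdivisions by unit-weight vertex deletion always have a polynomial kernel? By Corollary 1.3, such a kernel cannot extend to instances with arbitrary undeletable vertices.

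For edge deletion, it remains to classify nonplanar subcubic patterns and patterns that have both a vertex of degree at most three and one of degree at least four. Finally, our hard instances are disjunctions of small instances, so the proof leaves room for polynomial Turing kernels. The pattern $K_5$ is a natural first case.
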